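\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill $\square$\vskip .2cm}
\def\Z{\mathbb Z}
\def\F{\mathfrak F}
\def\L{\mathcal L}
\def\T{\mathcal T}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{A short proof of diffusive variance for a tagged particle in asymmetric simple exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sethuraman proved that a tagged particle in an equilibrium finite-range exclusion process with drift has variance $O(t)$ at time $t$ in $d=2$, and in $d=1$ when the jumps are not nearest-neighbor. His proof uses a comparison theorem for $H_{-1}$ norms, duality, and estimates of singular Fourier integrals.

We give an elementary proof which needs none of these and is the same in every dimension. It consists in applying the generator to one linear function of the configuration, whose coefficients are the Green function of a single free particle. The drift is used only to know that this particle is transient. We also give a short proof of a linear lower bound valid at every time.
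\end{abstract}

\noindent{\sl AMS subject classifications}: Primary 60K35; secondary 60F05.

\section{Introduction and Results}

The problem of following one ``tagged'' particle in the simple exclusion process goes back to Spitzer \cite{Spitzer}. In equilibrium the particle obeys a law of large numbers \cite{Saada}. Its fluctuations are expected to be Brownian, except for symmetric nearest-neighbor jumps in $d=1$, where they are smaller \cite{Arratia}. This has been proved for symmetric rates \cite{KV}, for mean-zero rates \cite{Varadhan}, and for rates with a drift when $d\geq 3$ \cite{SVY} or when $d=1$ and the jumps are nearest-neighbor \cite{Kipnis}. See \cite{KLO} and Section 10.5 of \cite{Snotes} for surveys.

In the other cases with drift in $d\leq 2$, the central limit theorem is to our knowledge open, but Sethuraman \cite{S} showed that the variance is $O(t)$. His argument first passes to nearest-neighbor rates by the comparison theorem of \cite{Scomp}. It then expands the generator in an orthogonal basis, extends the coefficients across the origin and, following Bernardin \cite{B}, replaces exclusion by independent walks. What remains is a list of singular Fourier integrals, which are bounded separately in $d=1$ and $d=2$.

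The aim of this article is to prove the same bound without these steps (Theorem \ref{upper}). As in \cite{B} and \cite{S}, we use a test function which is linear in the occupation variables. The difference is that its coefficients solve exactly the resolvent equation of the random walk with the original jump rates. With this choice the quadratic terms, which account for most of the work in \cite{S}, are handled by exchanging nearby sites and computing a variance under product measure.

We now define the model. Let $p\geq 0$ be jump rates on $\Z^d$ with $p(0)=0$ and $p(z)=0$ for $|z|>R$, such that $s(z)=(p(z)+p(-z))/2$ is irreducible. Each particle attempts a jump by $z$ at rate $p(z)$, and succeeds if the target site is empty. Throughout, we assume that
\begin{equation}\label{A}
d\geq 2,\quad\text{or}\quad d=1\text{ and $p$ is not nearest-neighbor.}
\end{equation}
Let $X(t)$ be the position of a tagged particle started at the origin. Let $\zeta(t)\in\{0,1\}^{\Z^d\setminus\{0\}}$ be the configuration seen from it, so that $\zeta_x(t)=1$ when $X(t)+x$ is occupied. Then $\zeta(t)$ is a Feller process with semigroup $\T_t$. Its generator acts on local functions, those depending on finitely many sites, by
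\begin{align*}
\L u(\zeta)={}&\sum_{x,y\neq 0}p(y-x)\zeta_x(1-\zeta_y)\big[u(\zeta^{x,y})-u(\zeta)\big]\\
&+\sum_z p(z)(1-\zeta_z)\big[u(\tau_z\zeta)-u(\zeta)\big].
\end{align*}
Here $\zeta^{x,y}$ is $\zeta$ with the values at $x$ and $y$ exchanged, $(\tau_z\zeta)_x=\zeta_{x+z}$ for $x\neq 0,-z$, and $(\tau_z\zeta)_{-z}=\zeta_z$. Sums over $z$ always run over the support of $p$.

The Bernoulli product measure $Q_\rho$ of density $\rho\in[0,1]$ on $\Z^d\setminus\{0\}$ is invariant, and local functions form a core for $\L$ in $L^2(Q_\rho)$. For these basic facts see Sections IV.4 and VIII.4 of \cite{Liggett} and Chapter 6 of \cite{KLO}. We write $E_\rho$ for expectation under $Q_\rho$ and for the process started from it, and $\<\cdot,\cdot\>_\rho$ and $\|\cdot\|_0$ for the inner product and norm of $L^2(Q_\rho)$.

Since the tagged particle jumps by $z$ at rate $p(z)(1-\zeta_z)$,
\begin{equation}\label{decomp}
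X(t)-E_\rho[X(t)]=M(t)+\int_0^t\F(\zeta(r))\,dr,\qquad \F=\sum_z zp(z)(\rho-\zeta_z),
\end{equation}
where $M$ is a martingale with $E_\rho|M(t)|^2=(1-\rho)t\sum_z|z|^2p(z)$. Let
$$V(t)=E_\rho\big|X(t)-E_\rho[X(t)]\big|^2.$$
The main result, which for $d\leq 2$ is Theorem 1.2 of \cite{S}, is the following.

\begin{theorem}\label{upper}
Assume \eqref{A} and $\sum_z zp(z)\neq 0$. For each $\rho\in[0,1]$ there is a constant $C=C(d,p,\rho)$ such that $V(t)\leq Ct$ for all $t\geq 0$.
\end{theorem}

We complement it with a lower bound.

\begin{theorem}\label{lower}
Assume \eqref{A}. There is a constant $c=c(d,p)>0$ such that $V(t)\geq c(1-\rho)t$ for all $t\geq 0$ and $\rho\in[0,1]$.
\end{theorem}

Theorem 1.3 of \cite{S} gives such a bound for the Laplace transform of $V$, through a comparison with the symmetric process taken from Loulakis \cite{Loulakis}. That statement also includes nearest-neighbor rates with drift in $d=1$, where $V(t)/t$ was already known to converge to $(1-\rho)|p(1)-p(-1)|$ \cite{DeMF}.

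Section 2 contains three standard lemmas, with their proofs. The lower bound is proved in Section 3 and is not used afterwards. The upper bound is proved in Section 4 from a proposition on the test function, which is verified in Section 5.

\section{Preliminaries}

From now on, $C$ denotes a constant which depends only on $d$ and $p$, and whose value may vary.

\subsection{Norms}

For $u$ in the domain of $\L$, let $D(u)=\<u,-\L u\>_\rho$. Write $u^{x,y}(\zeta)=u(\zeta^{x,y})$. For local $u$, the identity $E_\rho[\L(u^2)]=0$ gives
\begin{equation}\label{dirichlet}
D(u)=D^e(u)+\frac12\sum_z p(z)E_\rho\big[(1-\zeta_z)|u(\tau_z\zeta)-u(\zeta)|^2\big],
\end{equation}
where the ``environment'' part is
$$D^e(u)=\frac12\sum_{x,y\neq0}p(y-x)E_\rho\big[\zeta_x(1-\zeta_y)|u^{x,y}-u|^2\big]
=\frac14\sum_{x,y\neq 0}s(y-x)\|u^{x,y}-u\|_0^2.$$
The last formula defines $D^e(u)\in[0,\infty]$ for all $u\in L^2(Q_\rho)$. For $\lambda>0$, set
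$$\|u\|_{1,\lambda}^2=\lambda\|u\|_0^2+D(u),\qquad
\|f\|_{-1,\lambda}=\sup\big\{\<f,u\>_\rho:\ u\text{ local},\ \|u\|_{1,\lambda}\leq 1\big\}.$$
By the Schwarz inequality,
\begin{equation}\label{trivial}
\|f\|_{-1,\lambda}\leq\lambda^{-1/2}\|f\|_0.
\end{equation}

\subsection{Exchanges of Nearby Sites}

The first lemma is the usual moving particle estimate. It is the only place where \eqref{A} is needed.

\begin{lemma}\label{paths}
For $u\in L^2(Q_\rho)$,
$$\sum_{x,y\neq0,\ |x-y|\leq 3R}\|u^{x,y}-u\|_0^2\leq C D^e(u).$$
\end{lemma}

{\it Proof.} Let $S$ be the support of $s$, and call $\{x,y\}$ a bond if $y-x\in S$. Any $a,b\in S$ are joined by a path of at most four bonds which avoids the origin. Indeed, if $a+b\neq0$, take $a,\,a+b,\,b$. If $b=-a$, go in this way from $a$ to some $a'\in S\setminus\{a,-a\}$, and then from $a'$ to $b$. Such an $a'$ exists by irreducibility and \eqref{A}.

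For each $|v|\leq3R$, fix a self-avoiding path of bonds from $0$ to $v$. Given distinct $x,y$ in the sum, translate the path for $v=y-x$ by $x$. If it meets the origin, make the detour above, and erase loops. We obtain a path $x=x_0,\ldots,x_n=y$ which avoids the origin and has $n\leq C$. In particular, each bond lies on at most $C$ of these paths.

The exchange of $x$ and $y$ is a product of $2n-1$ exchanges across bonds, going along the path and back. Each of them preserves $Q_\rho$, so
$$\|u^{x,y}-u\|_0\leq2\sum_{i=1}^n\|u^{x_{i-1},x_i}-u\|_0.$$
Now square, and sum over $x$ and $y$. \qed

\begin{lemma}\label{exchange}
Let $(x_k,y_k)$ be pairs of nonzero sites with $|x_k-y_k|\leq3R$, no pair being repeated. Suppose $h_k$ does not depend on $\zeta_{x_k}$ or $\zeta_{y_k}$, and $\sum_k\|h_k\|_0<\infty$. Then, for all $\lambda>0$,
$$\Big\|\sum_k(\zeta_{x_k}-\zeta_{y_k})h_k\Big\|_{-1,\lambda}^2\leq C\sum_k\|h_k\|_0^2.$$
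\end{lemma}

{\it Proof.} The $k$th term changes sign when $x_k$ and $y_k$ are exchanged. Hence, for local $u$,
$$\<(\zeta_{x_k}-\zeta_{y_k})h_k,u\>_\rho
=\tfrac12\<(\zeta_{x_k}-\zeta_{y_k})h_k,\,u-u^{x_k,y_k}\>_\rho
\leq\tfrac12\|h_k\|_0\|u^{x_k,y_k}-u\|_0.$$
Sum over $k$, and use the Schwarz inequality, Lemma \ref{paths} and $D^e(u)\leq D(u)$. \qed

\subsection{A Variance Bound}

For $f\in L^2(Q_\rho)$, let $\sigma_t(f)$ be the $L^2$ norm of $\int_0^tf(\zeta(r))\,dr$ under $E_\rho$. The next lemma is a form of the resolvent argument of Kipnis and Varadhan \cite{KV}.

\begin{lemma}\label{variance}
Let $t>0$ and $\lambda=1/t$. For $f\in L^2(Q_\rho)$ and $\phi$ in the domain of $\L$,
$$\sigma_t(f)\leq5\sqrt t\,\big(\|\phi\|_{1,\lambda}+\|f-\L\phi\|_{-1,\lambda}\big).$$
\end{lemma}

{\it Proof.} For $u$ in the domain, the martingale $u(\zeta(t))-u(\zeta(0))-\int_0^t\L u(\zeta(r))\,dr$ has variance $2tD(u)$. Therefore
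\begin{equation}\label{dynkin}
\sigma_t(\L u)\leq2\|u\|_0+\sqrt{2tD(u)}\leq4\sqrt t\,\|u\|_{1,\lambda}.
\end{equation}
Let $w=(\lambda-\L)^{-1}(f-\L\phi)$. As local functions form a core,
$$\|w\|_{1,\lambda}^2=\<f-\L\phi,w\>_\rho\leq\|f-\L\phi\|_{-1,\lambda}\|w\|_{1,\lambda},$$
so $\|w\|_{1,\lambda}\leq\|f-\L\phi\|_{-1,\lambda}$. Now write $f=\L\phi-\L w+\lambda w$. Apply \eqref{dynkin} to the first two terms, and use $\sigma_t(\lambda w)\leq\|w\|_0\leq\sqrt t\,\|w\|_{1,\lambda}$ for the third. \qed

\section{Proof of Theorem \ref{lower}}

Fix $t$, and let $v_r=\int_0^r\T_q\F\,dq$, which is continuous in $(r,\zeta)$. By \eqref{decomp} and the Markov property,
$$N(r)=X(r)-E_\rho[X(r)]+v_{t-r}(\zeta(r)),\qquad 0\leq r\leq t,$$
is a martingale, and $E_\rho|N(t)|^2=V(t)$. So $V(t)$ is at least the expected sum of the squared jumps of $N$. Counting each type of jump at its rate gives $V(t)\geq\int_0^tK(v_r)\,dr$, where
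$$K(v)=2D^e(v)+\sum_zp(z)E_\rho\big[(1-\zeta_z)|z+v(\tau_z\zeta)-v(\zeta)|^2\big].$$

It remains to show that $K(v)\geq c(1-\rho)$ for every bounded $\mathbb R^d$-valued $v$. This is in essence the nondegeneracy argument for the symmetric process in \cite{KV}. Fix $z$ with $p(z)>0$. Both $\tau_z$ and the exchange of $z$ and $-z$ preserve $Q_\rho$ and carry the value $\zeta_z$ to the site $-z$. Thus $E_\rho[(1-\zeta_z)v(\tau_z\zeta)]=E_\rho[(1-\zeta_z)v^{z,-z}]$, and so
$$(1-\rho)z=E_\rho\big[(1-\zeta_z)\big(z+v(\tau_z\zeta)-v(\zeta)\big)\big]-E_\rho\big[(1-\zeta_z)(v^{z,-z}-v)\big].$$
The Schwarz inequality and Lemma \ref{paths}, applied to each component of $v$, give $(1-\rho)|z|\leq C\sqrt{(1-\rho)K(v)}$, as required. \qed

\section{Proof of Theorem \ref{upper}}

Let $Y(r)$ be the random walk on $\Z^d$ with jump rates $p$, started at the origin. It has a nonzero drift, so by the strong law of large numbers it is transient:
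$$G=\int_0^\infty P(Y(r)=0)\,dr<\infty.$$
We make no other use of the drift. For $\lambda>0$, let
$$g(x)=\int_0^\infty e^{-\lambda r}P(Y(r)=x)\,dr,\qquad\nabla_zg(x)=g(x)-g(x-z).$$
Then $g\geq0$ and $\lambda\sum_xg(x)=1$, and the forward equation of the walk gives
\begin{equation}\label{green}
\lambda g(x)+\sum_zp(z)\nabla_zg(x)=1_{\{x=0\}}.
\end{equation}
Multiply by $g(x)$ and sum over $x$. Since $\sum_xg(x)\nabla_zg(x)=\frac12\sum_x|\nabla_zg(x)|^2$, we get
\begin{equation}\label{energy}
\lambda\sum_xg(x)^2+\frac12\sum_zp(z)\sum_x|\nabla_zg(x)|^2=g(0)\leq G.
\end{equation}
Our test function is
$$\phi(\zeta)=\sum_{x\neq0}g(x)(\zeta_x-\rho).$$

\begin{proposition}\label{test}
For every $\lambda>0$, the function $\phi$ is in the domain of $\L$, and for $0<|j|\leq R$,
$$\|\phi\|_{1,\lambda}^2\leq4G\qquad\text{and}\qquad\|\rho(\rho-\zeta_j)-\L\phi\|_{-1,\lambda}^2\leq CG.$$
\end{proposition}

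Given the proposition, Lemma \ref{variance} yields $\rho\,\sigma_t(\rho-\zeta_j)\leq C\sqrt{Gt}$ for all $t>0$. When $\rho>0$, it follows from \eqref{decomp} that
$$V(t)\leq2E_\rho|M(t)|^2+2\Big(\sum_z|z|p(z)\sigma_t(\rho-\zeta_z)\Big)^2\leq C\big(1+G\rho^{-2}\big)t.$$
When $\rho=0$, we have $\F=0$ almost surely, and $V(t)=t\sum_z|z|^2p(z)$. \qed

\section{Proof of Proposition \ref{test}}

We will twice use the following bound. If $A$ is a finite set containing the origin, then
\begin{equation}\label{linear}
\Big\|\sum_{x\notin A}\zeta_x\nabla_zg(x)\Big\|_0^2\leq(1+|A|)\sum_x|\nabla_zg(x)|^2.
\end{equation}
Indeed, the sum on the left has variance at most $\sum_x|\nabla_zg(x)|^2$. Its mean is $-\rho\sum_{x\in A}\nabla_zg(x)$, because $\sum_x\nabla_zg(x)=0$. This argument applies to any summable $g$.

\vskip .2cm
{\it Step 1. Computing $\L\phi$.} Suppose for the moment that $g$ is any finitely supported function. A jump from $x-z$ to $x$, where $x\neq0,z$, has rate $p(z)\zeta_{x-z}(1-\zeta_x)$ and changes $\phi$ by $\nabla_zg(x)$. A jump of the tagged particle by $z$ has rate $p(z)(1-\zeta_z)$. It moves each other particle from its site $x\neq0,z$ to $x-z$, and so changes $\phi$ by $-\sum_{x\neq0,z}\zeta_x\nabla_zg(x)$. The same sites $x$ occur in both cases, so
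\begin{align}
\L\phi&=\sum_zp(z)\sum_{x\neq0,z}\nabla_zg(x)\big[\zeta_{x-z}(1-\zeta_x)-\zeta_x(1-\zeta_z)\big]\nonumber\\
&=\sum_zp(z)\sum_{x\neq0,z}\nabla_zg(x)\big[(\zeta_{x-z}-\zeta_x)+\zeta_x(\zeta_z-\zeta_{x-z})\big].\label{Lphi}
\end{align}
Inserting the same increments in \eqref{dirichlet}, and using \eqref{linear} with $A=\{0,z\}$, gives
\begin{equation}\label{Dphi}
D(\phi)\leq\Big(\frac12+\frac32\Big)\sum_zp(z)\sum_x|\nabla_zg(x)|^2.
\end{equation}

Both $\phi$ and the right side of \eqref{Lphi} are linear in $g$, and are bounded uniformly in $\zeta$ by $C\sum_x|g(x)|$. The Green function $g$ is summable and $\L$ is closed. So, by truncating $g$, our $\phi$ is in the domain of $\L$ and satisfies \eqref{Lphi} and \eqref{Dphi}. As $\|\phi\|_0^2\leq\sum_xg(x)^2$, the bound $\|\phi\|^2_{1,\lambda}\leq4G$ now follows from \eqref{energy}.

\vskip .2cm
{\it Step 2. Replacing $z$ by $j$.} To use equation \eqref{green}, we make the bracket in \eqref{Lphi} independent of $z$. For $|x|>R$, write
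$$\zeta_z-\zeta_{x-z}=(\zeta_j-\zeta_{x-j})+(\zeta_{x-j}-\zeta_{x-z})+(\zeta_z-\zeta_j).$$
Then $\L\phi=U+\sum_zp(z)W_z$, where
$$U=\sum_{|x|>R}\Big(\sum_zp(z)\nabla_zg(x)\Big)\zeta_x(\zeta_j-\zeta_{x-j})$$
and
\begin{align*}
W_z={}&\sum_{x\neq0,z}(\zeta_{x-z}-\zeta_x)\nabla_zg(x)
+\sum_{|x|\leq R,\ x\neq0,z}(\zeta_z-\zeta_{x-z})\,\zeta_x\nabla_zg(x)\\
&+\sum_{|x|>R}(\zeta_{x-j}-\zeta_{x-z})\,\zeta_x\nabla_zg(x)
+(\zeta_z-\zeta_j)\sum_{|x|>R}\zeta_x\nabla_zg(x).
\end{align*}
Recall that $0<|z|,|j|\leq R$. Each difference in parentheses in $W_z$ thus involves two nonzero sites at distance at most $3R$, and the factor multiplying it does not depend on those two sites. So Lemma \ref{exchange} applies to each of the four terms. The fourth consists of the single pair $(z,j)$, and its factor is bounded by \eqref{linear} with $A=\{x:|x|\leq R\}$. We obtain $\|W_z\|^2_{-1,\lambda}\leq C\sum_x|\nabla_zg(x)|^2$, and then, by \eqref{energy},
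\begin{equation}\label{step2}
\|\L\phi-U\|_{-1,\lambda}^2\leq CG.
\end{equation}

\vskip .2cm
{\it Step 3. Averaging.} By \eqref{green}, $\sum_zp(z)\nabla_zg(x)=-\lambda g(x)$ for $x\neq0$. Hence $U=Z_2-\zeta_jZ_1$, where
$$Z_1=\sum_{|x|>R}\lambda g(x)\zeta_x,\qquad Z_2=\sum_{|x|>R}\lambda g(x)\zeta_x\zeta_{x-j}.$$
The weights $\lambda g(x)$ sum to $1$ over $\Z^d$, and by \eqref{energy} their squares sum to at most $\lambda G$. In either sum, the term at $x$ is independent of the term at $y$ unless $y\in\{x,x+j,x-j\}$. Therefore, for $i=1,2$,
$$\mathrm{Var}(Z_i)\leq3\lambda G\qquad\text{and}\qquad\big|E_\rho[Z_i]-\rho^i\big|\leq\sum_{|x|\leq R}\lambda g(x)\leq C\sqrt{\lambda G}.$$
It follows that $\|U-(\rho^2-\rho\zeta_j)\|_0^2\leq C\lambda G$, and so, by \eqref{trivial},
$$\|U-\rho(\rho-\zeta_j)\|_{-1,\lambda}^2\leq CG.$$
Together with \eqref{step2}, this proves the proposition. \qed

\begin{thebibliography}{99}

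\bibitem{Arratia} R. Arratia, The motion of a tagged particle in the simple symmetric exclusion system on $\Z$. {\it Ann. Probab.} {\bf 11} (1983), 362--373.

\bibitem{B} C. Bernardin, Fluctuations in the occupation time of a site in the asymmetric simple exclusion process. {\it Ann. Probab.} {\bf 32} (2004), 855--879.

\bibitem{DeMF} A. De Masi and P. A. Ferrari, Self-diffusion in one-dimensional lattice gases in the presence of an external field. {\it J. Statist. Phys.} {\bf 38} (1985), 603--613.

\bibitem{Kipnis} C. Kipnis, Central limit theorems for infinite series of queues and applications to simple exclusion. {\it Ann. Probab.} {\bf 14} (1986), 397--408.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. {\it Comm. Math. Phys.} {\bf 104} (1986), 1--19.

\bibitem{KLO} T. Komorowski, C. Landim and S. Olla, {\it Fluctuations in Markov Processes}. Springer, 2012.

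\bibitem{Liggett} T. M. Liggett, {\it Interacting Particle Systems}. Springer, 1985.

\bibitem{Loulakis} M. Loulakis, Mobility and Einstein relation for a tagged particle in asymmetric mean zero random walk with simple exclusion. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 41} (2005), 237--254.

\bibitem{Saada} E. Saada, A limit theorem for the position of a tagged particle in a simple exclusion process. {\it Ann. Probab.} {\bf 15} (1987), 375--381.

\bibitem{Scomp} S. Sethuraman, An equivalence of $H_{-1}$ norms for the simple exclusion process. {\it Ann. Probab.} {\bf 31} (2003), 35--62.

\bibitem{S} S. Sethuraman, Diffusive variance for a tagged particle in $d\leq2$ asymmetric simple exclusion. {\it ALEA} {\bf 1} (2006), 305--332; arXiv:math/0701660.

\bibitem{Snotes} S. Sethuraman, Notes on hydrodynamic limits and related topics. arXiv:2608.20252 (2026).

\bibitem{SVY} S. Sethuraman, S. R. S. Varadhan and H.-T. Yau, Diffusive limit of a tagged particle in asymmetric simple exclusion processes. {\it Comm. Pure Appl. Math.} {\bf 53} (2000), 972--1006.

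\bibitem{Spitzer} F. Spitzer, Interaction of Markov processes. {\it Adv. Math.} {\bf 5} (1970), 246--290.

\bibitem{Varadhan} S. R. S. Varadhan, Self diffusion of a tagged particle in equilibrium for asymmetric mean zero random walk with simple exclusion. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 31} (1995), 273--285.

\end{thebibliography}

\end{document}
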